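# $SK_1$ of congruence subgroups and the metaplectic cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $SK_1$ of the Iwasawa algebra vanishes for every principal congruence subgroup of every reductive group scheme over the integers of a local field of odd residue characteristic. In residue characteristic 2 we compute it for all split groups. There it can be nonzero, and it is accounted for exactly by the metaplectic covers of the symplectic direct factors.

## 1. Introduction

For a pro-$p$ group $\Gamma$ put $\Lambda(\Gamma)=\varprojlim\mathbb Z_p[\Gamma/N]$ and $\Lambda^\infty(\Gamma)=\varprojlim\mathbb Q_p[\Gamma/N]$, where $N$ runs over the open normal subgroups. For $p$-adic analytic $\Gamma$ one defines
$$SK_1(\Lambda(\Gamma))=\ker\big(K_1(\Lambda(\Gamma))\to K_1(\Lambda^\infty(\Gamma))\big).$$
This group obstructs the uniqueness of noncommutative $p$-adic $L$-functions. It equals $\varprojlim SK_1(\mathbb Z_p[\Gamma/N])$ (see §2), and we take this limit as the definition for other $\Gamma$.

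**Known results.** Schneider and Venjakob [SV1, Thm. 7.1] proved that $SK_1(\Lambda(\Gamma))=0$ for $\Gamma=\ker(G(\mathbb Z_p)\to G(\mathbb Z/p^m))$, where $G$ is split reductive and $p\ge5$. They use a Lie algebra criterion for uniform groups with $p$ odd. Vanishing for odd $p$ is also known for uniform open subgroups of $SL_2(\mathbb Z_p)$ [SV1], for certain unipotent groups [SV2], and for Heisenberg groups and uniform groups $\mathbb Z_p^n\rtimes\mathbb Z_p$ [L]. Jezernik and Sánchez [JS] study nilpotent groups. I know of no stronger result for congruence subgroups of general reductive groups.

**New results.** Let $K$ be any non-archimedean local field, with ring of integers $O$, uniformizer $\pi$, normalized valuation $v$, and residue field $k$ of characteristic $p$. When $p=2$ put $e=v(2)$, so that $e=\infty$ if $\operatorname{char}K=2$.

**Theorem 1.** *Let $G$ be a reductive group scheme over $O$, let $m\ge1$, and let $\Gamma=\ker(G(O)\to G(O/\pi^m))$.*

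*(a) If $p$ is odd, then $SK_1(\Lambda(\Gamma))=0$.*

*(b) Let $p=2$ and let $G$ be split. Let $\rho$ be the number of direct factors of $G$ of the form $Sp_{2n}$ with $n\ge1$, where $Sp_2=SL_2$. Then*
$$SK_1(\Lambda(\Gamma))\cong\begin{cases}(\mathbb Z/2)^{\rho}&\text{if }m<e<\infty,\\0&\text{otherwise.}\end{cases}$$

In particular, the theorem of Schneider and Venjakob holds for all primes, including 2 and 3. Theorem 1 also allows non-split groups for odd $p$, and arbitrary ramification, so $\Gamma$ need not be uniform or torsion-free.

Part (b) shows that vanishing can fail. For $K=\mathbb Q_2(\sqrt2)$ and $m=1$ we get $\mathbb Z/2$ for $SL_2$, but $0$ for $GL_2$ and $PGL_2$. Non-split groups at $p=2$ are not treated here.

**Corollary 2.** *Let $K/\mathbb Q_2$ be ramified and let $n\ge1$. For all large $N$, the finite group $Sp_{2n}(O/\pi^N)$ has nonzero Bogomolov multiplier. Hence, by [Bo], Noether's problem over $\mathbb C$ has a negative answer for this group.*

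**Method and credit.** We work directly in a commutativity-preserving central extension of $\Gamma$, in the sense of [Mo, JM], and reduce to rank one. Lemma 9 is a group analogue of [SV1, Lemma 6.2]. The root group arguments are in the spirit of [St], and the function $\varphi$ in §4 is modelled on Dennis–Stein symbols [DS]. The use of Levi subgroups of type A in §7 comes from [BFM].

## 2. Commutators

Subgroups are closed, generation is topological, and $[g,h]=ghg^{-1}h^{-1}$.

Write $\Gamma=F/R$ with $F$ free pro-$p$. Let $R_0$ be generated by those commutators $[x,y]$, $x,y\in F$, which lie in $R$. Then
$$\kappa:\tilde\Gamma=F/R_0\longrightarrow\Gamma$$
has a central kernel $A$. For $g,h\in\Gamma$ let $c(g,h)\in\tilde\Gamma$ be the commutator of any lifts. The group $\Gamma$ acts on $\tilde\Gamma$ by conjugation, and
$$c(g,h)=1\ \text{ if }gh=hg,\qquad {}^gy=c(g,\kappa y)\,y\quad(y\in\tilde\Gamma).\tag{1}$$
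For $H\le\Gamma$ put $\tilde H=\kappa^{-1}H$, and let $Q(H)$ be generated by $c(H,H)$. If $H$ is abelian, so is $\tilde H$. Put
$$Q=Q(\Gamma),\qquad B(\Gamma)=Q\cap A.$$

Homomorphisms lift to free presentations, so $Q$ and $B(\Gamma)$ are functorial in $\Gamma$. In particular, an automorphism $u$ of $\Gamma$ acts on $Q$ by $u\cdot c(g,h)=c(u(g),u(h))$, and $Q(H)\cap A$ is the image of $B(H)$. By (1) and functoriality, $B$ commutes with finite direct products.

By Hopf's formula, $B(\Gamma)$ is $H_2(\Gamma,\mathbb Z_p)$ modulo the classes of commuting pairs. Oliver [O, Thm. 8.6] gives a natural isomorphism $SK_1(\mathbb Z_p[H])\cong B(H)$ for finite $p$-groups $H$. The compactness argument of [SV1, Lemma 1.1 and Cor. 1.2] applies to all countably based pro-$p$ groups and gives
$$\varprojlim SK_1(\mathbb Z_p[\Gamma/N])\cong B(\Gamma).$$

For analytic $\Gamma$ and odd $p$, the left side is the kernel defined in §1, by [SV2, Cor. 3.2]. This remains true for $p=2$. Indeed, $K_1(\Lambda(\Gamma))=\varprojlim K_1(\mathbb Z_p[\Gamma/N])$ by [FK, Prop. 1.5.1]. By Roquette's theorem, $\Lambda^\infty(\Gamma)$ is a product of matrix algebras over fields and quaternion algebras. Over these, a matrix of reduced norm 1 is a product of an absolutely bounded number of commutators, by Gauss decomposition and Hilbert 90. So $K_1$ of the product injects into the product of the $K_1$'s, as required.

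It remains to compute $B(\Gamma)$.

## 3. Root groups

Put $I=\pi^mO$. For a smooth $O$-group $\mathbf H$ and a proper ideal $J$, write $\mathbf H(J)=\ker(\mathbf H(O)\to\mathbf H(O/J))$. Thus $\Gamma=G(I)$, and $G(O)$ acts on $Q$.

Until the end of §6 we assume one of the following.

* **(N)** The derived group of $G$ is simply connected. If $p=2$, then $G$ is split and no root is divisible by 2 in the character lattice.
* **(S)** $p=2$ and $G=Sp_{2n}$.

**Proposition 3.** *$B(\Gamma)$ is trivial, except possibly in case (S) with $m<e<\infty$, where it has order at most 2.*

We use standard structure theory [SGA3]. The group $G$ is quasi-split and splits over an unramified extension. Let $\mathbf S$ be a maximal split torus, $\mathbf T$ its centralizer, and $\Phi$ the system of non-divisible roots of $\mathbf S$. Let $\mathbf U_\alpha$ be the root group of $\alpha\in\Phi$, including that of $2\alpha$.

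The group $\mathbf G_\alpha$ generated by $\mathbf U_{\pm\alpha}$ is the Weil restriction of $SL_2$ or $SU_3$ from an unramified extension $O_\alpha$. Under our assumptions $SU_3$ occurs only for odd $p$. The tori $\mathbf T_\alpha=\mathbf T\cap\mathbf G_\alpha$, for $\alpha$ simple, form a direct product in $\mathbf T$. Put
$$T=\mathbf T(I),\qquad U_\alpha=\mathbf U_\alpha(I),\qquad L_\alpha=U_{-\alpha}TU_\alpha.$$
For each positive system there is a decomposition $\Gamma=U^-TU^+$, with uniqueness of all root components.

Call the long roots in case (S) *exceptional*, and all other roots *ordinary*.

**Lemma 4.** *Let $s\in\mathbf S(I)$ be such that $\alpha(s)-1$ generates $I$. For every $x\in U_\alpha$ there is $u\in\mathbf U_\alpha(O)$ with $usu^{-1}=xs$.*

*Proof.* In type $SL_2$, the map $u\mapsto[u,s]$ is multiplication by $1-\alpha(s)$. In type $SU_3$, write $u=\exp(z_1+z_2)$ with $z_i$ of weight $i\alpha$. Then $[u,s]=\exp\big((1-\alpha(s))z_1+(1-\alpha(s)^2)z_2\big)$, and both coefficients generate $I$. ∎

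## 4. Rank one: type $SL_2$

Let $\alpha$ be of type $SL_2$. In this section we replace $O$ by $O_\alpha$ and $I$ by $IO_\alpha$. Let $x_\pm(a)$ be the elementary matrices and $h(w)=\operatorname{diag}(w,w^{-1})$. Then
$$x_+(a)x_-(b)=x_-(b/w)\,h(w)\,x_+(a/w),\qquad w=1+ab.\tag{2}$$
Write $tx_+(a)t^{-1}=x_+(\alpha(t)a)$ for $t\in T$. If $\alpha$ is ordinary, then $\alpha(T)=1+I$. If $\alpha$ is exceptional, then $\alpha(T)=\{u^2:u\in1+I\}$.

Choose $t_0\in T$ with $v(\alpha(t_0)-1)$ minimal, and put $J=(\alpha(t_0)-1)I$. Let $E^0_\alpha$ be generated by $c(T,U_\alpha)$.

**Lemma 5.** *$\kappa$ maps $E_\alpha^0$ isomorphically onto $x_+(J)$.*

*Proof.* Given $t\in T$ and $a'\in I$, define $a\in I$ by $(\alpha(t_0)-1)a=(\alpha(t)-1)a'$. Then $x_+(a)t$ and $x_+(a')t_0$ commute. As $\tilde T$ and $\tilde U_\alpha$ are abelian, this gives $c(t,x_+(a'))=c(t_0,x_+(a))$. So $E^0_\alpha$ is the image of the homomorphism $a\mapsto c(t_0,x_+(a))$. Its composite with $\kappa$ is injective with image $x_+(J)$. ∎

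**Proposition 6.** *Let $E^0_{\pm\alpha}\le E_{\pm\alpha}\le\tilde U_{\pm\alpha}$ be subgroups with $E_{\pm\alpha}\cap A=1$. Let $M$ be generated by $E_\alpha$, $E_{-\alpha}$ and $Q(L_\alpha)$. Then $M\cap A=1$, unless $\alpha$ is exceptional and $m<e<\infty$. In that case $|M\cap A|\le2$.*

*Proof.* **Step 1: a cocycle.** Consider triples $(\chi_-,\chi_0,\chi_+)$ of $\mathbb Q_p/\mathbb Z_p$-valued characters of the abelian groups $\tilde U_{-\alpha},\tilde T,\tilde U_\alpha$ which have a common restriction $\chi$ to $A$ and satisfy $\chi_\pm(E_{\pm\alpha})=0$. These triples form a group $\mathcal F$. Every character $\chi$ of $A$ occurs, and the $\chi_\pm$ are $T$-invariant.

Given a triple, define $f$ on $\tilde L_\alpha=\tilde U_{-\alpha}\tilde T\tilde U_\alpha$ by $f(y\tau x)=\chi_-(y)+\chi_0(\tau)+\chi_+(x)$. For $a,b\in I$ and lifts $x,y$ of $x_+(a),x_-(b)$, put
$$\varphi(a,b)=f(xy)-f(x)-f(y).$$
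If $g,g'$ lie over $x_-(b)tx_+(a)$ and $x_-(b')t'x_+(a')$, then $T$-invariance gives
$$f(gg')-f(g)-f(g')=\varphi(a,b').\tag{3}$$
Associativity and (2) give, with $w=1+ab$,
$$\varphi(a+a',b)=\varphi(a,b)+\varphi(a',b/w),\qquad\varphi(a,b+b')=\varphi(a,b)+\varphi(a/w,b').\tag{4}$$
For $r\in O$ put
$$\Delta_r(a,b)=\varphi(ra,b)-\varphi(a,rb).$$

*If all $\Delta_r$ vanish, then $\chi(M\cap A)=0$.* Indeed, $\varphi(a,b)$ then depends only on $1+ab$, and by (4) it is a character of $1+I^2$. Choose a character $\psi$ of $T$ with $\psi(h(1+ab))=\varphi(a,b)$. By (2) and (3), the map $y\tau x\mapsto f(y\tau x)-\psi(\kappa\tau)$ is a character of $\tilde L_\alpha$. It extends $\chi$ and kills $M$.

**Step 2: commuting pairs.** We claim that $\Delta_r(a,b)=0$ if
$$\lambda'-r\lambda=(1-r)(1+rab)\quad\text{for some }\lambda,\lambda'\in\alpha(T).\tag{5}$$
Take $t,t'\in T$ with $\alpha(t)^{-1}=\lambda$ and $\alpha(t')^{-1}=\lambda'$. The commutator of $x_-(b)tx_+(a)$ and $x_-(rb)t'x_+(ra)$ can be computed in $GL_2$, after replacing $t,t'$ by $\operatorname{diag}(1,\lambda),\operatorname{diag}(1,\lambda')$. The resulting matrices are
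$$X=\begin{pmatrix}1&a\\b&ab+\lambda\end{pmatrix},\qquad X'=\begin{pmatrix}1&ra\\rb&r^2ab+\lambda'\end{pmatrix}.$$
Condition (5) says that $X'-1=r(X-1)$. So the two elements commute, and (1) and (3) prove the claim.

**Step 3: $\alpha$ ordinary, or $m\ge e$.** If $\alpha$ is ordinary, or exceptional with $m>e$, then $1+I^2\subset\alpha(T)$. So $\lambda=\lambda'=1+rab$ solves (5).

Let $\alpha$ be exceptional and $m=e$. Then $\alpha(T)=1+4P$, where $P=\{x\in O:\operatorname{Tr}_{k/\mathbb F_2}\bar x=0\}$. Equation (5) reads $(\lambda'-1)-r(\lambda-1)=r(1-r)ab$, so it suffices that $r(1-r)O\subset P+rP$. If $\bar r\in\mathbb F_2$, then $r(1-r)O\subset\pi O\subset P$. Otherwise $P$ and $rP$ are distinct subgroups of index 2, and their sum is $O$.

**Step 4: $\alpha$ exceptional and $m<e$.** Put
$$N_r=\{y^2-rz^2:y\in1+I,\ z\in I\}.$$
This is a closed subgroup of $1+I^2$, being a group of norms from $O[X]/(X^2-r)$. If $1+rab=y^2-rz^2$, then $\lambda=(y+z)^2$ and $\lambda'=(y+rz)^2$ solve (5). Thus
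$$\Delta_r(a,b)=0\quad\text{if }1+rab\in N_r.\tag{6}$$
From (4) and the definition of $\Delta_r$ we have, now with $w=1+rab$,
$$\Delta_r(a+a',b)=\Delta_r(a,b)+\Delta_r(a',b/w),\qquad\Delta_r(a,b+b')=\Delta_r(a,b)+\Delta_r(a/w,b'),\tag{7}$$
$$\Delta_{r+r'/w}(a,b)=\Delta_r(a,b)+\Delta_{r'}(a/w,b/w),\tag{8}$$
$$\Delta_{rr'}(a,b)=\Delta_r(r'a,b)+\Delta_{r'}(a,rb).\tag{9}$$

Let $r$ be a uniformizer. For $2m\le j<2e$, every class in $(1+\pi^jO)/(1+\pi^{j+1}O)$ meets $N_r$: use $y^2$ for even $j$ and $1-rz^2$ for odd $j$. If $e=\infty$, it follows that $N_r=1+I^2$ and $\Delta_r=0$. In this case put $\theta=0$.

Suppose $e<\infty$. The squares in $1+4O$ form the subgroup $1+4P$ of index 2, and they lie in $N_r$. A nonsquare in $1+4O$ defines the unramified quadratic extension. It therefore has Hilbert symbol $-1$ with $r$, and is not in $N_r$. So $N_r$ has index 2 in $1+I^2$.

*The function $\Delta_r$ is constant on $\Omega_r=\{(a,b):1+rab\notin N_r\}$.* By (6) and (7), it agrees at two points of $\Omega_r$ with a common coordinate. Let $(a_1,b_1),(a_2,b_2)\in\Omega_r$. Each set $\{a\in I:(a,b_i)\in\Omega_r\}$ has normalized Haar measure $1/2$, because $N_r$ meets $1+rb_iI$ in a subgroup of index 2. Both sets miss a neighbourhood of 0, so they intersect. This proves the assertion. Call the constant $\theta_r$.

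Let $r,r'$ be uniformizers, possibly equal. Two nonzero $\mathbb F_2$-linear forms on $k$ take the value 1 at a common point. Since $2e-1\ge2m$, we can therefore choose $a,b\in I$ with $v(ab)=2e-1$ such that $1+rab$ and $1+r'ab$ are both nonsquares. Then $1+(r+r'/w)ab$ is a square in $1+4O$, and (8) gives $\theta_r+\theta_{r'}=0$. Hence $\theta=\theta_r$ is independent of $r$, and $2\theta=0$.

*If $\theta=0$, all $\Delta_r$ vanish.* This holds for uniformizers, and hence for all $r\in\pi O$ by (9). Let $r$ be a unit. Applying (9) to $r\pi$ in both orders gives $\Delta_r(a,b)=0$ if $a$ or $b$ lies in $\pi I$. If $v(a)=v(b)=m$, choose $y\in1+I$ with $y^2\equiv1+rab\pmod{\pi I^2}$. Then $y^2=1+r(a+a')b$ with $a'\in\pi I$, and (6) and (7) give $\Delta_r(a,b)=\Delta_r(a+a',b)=0$.

Finally, $\theta$ is a homomorphism $\mathcal F\to\frac12\mathbb Z/\mathbb Z$. By Step 1, the surjection from $\mathcal F$ to the dual of $M\cap A$ kills $\ker\theta$. This proves the proposition. ∎

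## 5. Rank one: type $SU_3$

**Proposition 7.** *If $\alpha$ is of type $SU_3$ and $p$ is odd, then $\kappa$ maps $Q(L_\alpha)$ isomorphically onto $\mathbf G_\alpha(I^2)$.*

*Proof.* **Step 1: reduction to $SU_3$.** Put $s=\alpha^\vee(1+\pi^m)\in\mathbf G_\alpha(I)$. For $x\in U_\alpha$ choose $u$ as in Lemma 4. For $t\in T$, the element $xs$ commutes with $utu^{-1}=x't$, where $x'\in U_\alpha$. Expanding $c(xs,x't)=1$ gives $c(x,t)\in Q(\mathbf G_\alpha(I))$. The same holds for $-\alpha$. So $Q(L_\alpha)=Q(\mathbf G_\alpha(I))$, and we may assume that $G=SU_3$ for the standard Hermitian form.

**Step 2: a filtration.** Put $\Gamma_n=G(\pi^nO)$ and $\mathfrak g=\mathfrak{su}_3(k)=\Gamma_n/\Gamma_{n+1}$. For $n\ge2m$, let $Q_n$ be generated by the $c(\Gamma_i,\Gamma_j)$ with $i,j\ge m$ and $i+j\ge n$. Then $Q_{2m}=Q$, and $\bigcap Q_n=1$ by continuity. Since $\mathfrak g$ is perfect, $\kappa Q_n=\Gamma_n$.

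By (1), $\Gamma$ acts trivially on $W_n=Q_n/Q_{n+1}$. So $c$ induces biadditive maps $c_{ij}:\mathfrak g\times\mathfrak g\to W_{i+j}$ lifting the bracket, and their values generate $W_n$. It suffices to show that each map $W_n\to\mathfrak g$ is injective.

**Step 3: $W_n$ is a quotient of $\bigwedge^2_k\mathfrak g$.** Let $\mathbf H\subset G$ be a subgroup $S(U_2\times U_1)$, or the group $SO_3$ of a unimodular form. Proposition 6 gives $B(\mathbf H(I))=1$; in the second case use $SO_3(I)\cong SL_2(I)$.

As in Step 2, the $n$-th term of the analogous filtration of $Q(\mathbf H(I))$ maps onto $\mathbf H_{\rm der}(\pi^nO)$. Hence an element of $Q(\mathbf H(I))$ lying over $\Gamma_{n+1}$ belongs to $Q_{n+1}$. So for $x,y\in\operatorname{Lie}\mathbf H_k$, the value $c_{ij}(x,y)$ depends only on $i+j$ and $[x,y]$.

Write $\mathfrak g=\mathfrak t\oplus V_{12}\oplus V_{13}\oplus V_{23}$, where $\mathfrak t$ is diagonal and $V_{ij}=\{aE_{ij}-\bar aE_{ji}\}$. Two elements, each taken from one of these summands, lie in a common $\operatorname{Lie}\mathbf H_k$. This is clear except, up to a permutation, for nonzero elements $aE_{12}-\bar aE_{21}$ and $bE_{32}-\bar bE_{23}$. For these, lift $a,b$ to units and use the orthogonal group of the $O$-span of $ae_1,e_2,be_3$.

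By biadditivity, $c_{ij}(\lambda x,y)=c_{i'j'}(x,\lambda y)$ for all $x,y\in\mathfrak g$ and $\lambda\in k$, whenever $i+j=i'+j'$. Also $c_{ij}(x,y)=-c_{ji}(y,x)$. As $p$ is odd, we obtain a surjection $\bigwedge^2_k\mathfrak g\to W_n$.

**Step 4: its kernel.** Let $\mathfrak u$ be the Lie algebra of the unipotent radical of a Borel $k$-subgroup, and let $\mathfrak z$ be its centre. The unipotent radical and its centre lift to $O$, so $\mathfrak z\wedge\mathfrak u$ maps to zero in $W_n$. Let $N$ be the sum of these subspaces. Since $W_n$ surjects onto $\mathfrak g$, it suffices to show that $N$ has codimension at most 8.

Extend scalars to $\bar k$, so that $\mathfrak g$ becomes $\mathfrak{sl}_3$. For $x\in\bar k^3$ put
$$C(x)=(x\otimes f_1)\wedge(x\otimes f_2),\qquad\text{where }f_1\wedge f_2=\det(x,\cdot,\cdot).$$
This is a homogeneous cubic map, with $C(e_1)=E_{12}\wedge E_{13}$. Put $q=|k|$. The space $N\otimes\bar k$ contains $C(x)$ for every isotropic $x\in\mathbb F_{q^2}^3$. These vectors give $q^3+1>3(q+1)$ points on the smooth Hermitian curve, which has degree $q+1>3$. By Bézout's theorem, a cubic form vanishing at all of them is zero.

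Thus $N\otimes\bar k$ contains the whole $SL_3(\bar k)$-orbit of $E_{12}\wedge E_{13}$. Dually, it contains that of $E_{13}\wedge E_{23}$. Let $N_0$ be the submodule spanned by these two orbits.

The module $\bigwedge^2\mathfrak{sl}_3$ has six extreme weights of multiplicity 1, the six roots with multiplicity 3, and the zero weight with multiplicity 4. The extreme weight spaces lie in $N_0$. Put $H_1=E_{11}-E_{22}$ and $H_2=E_{22}-E_{33}$. Applying $\operatorname{ad}E_{21}$ and $\operatorname{ad}E_{32}$ to the two generators, respectively, gives
$$H_i\wedge E_{13}-E_{12}\wedge E_{23}\in N_0\qquad(i=1,2).$$
So each root has multiplicity at most 1 in the quotient by $N_0$. Applying $\operatorname{ad}E_{31}$ to these two vectors gives the two independent vectors
$$E_{12}\wedge E_{21}+E_{23}\wedge E_{32}+E_{31}\wedge E_{13}\mp H_1\wedge H_2\in N_0.$$
The quotient therefore has dimension at most $6+2$. ∎

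## 6. Reduction to rank one

Proposition 6 proves Proposition 3 for $Sp_2$. In case (S) we now assume $n\ge2$ and write the roots as $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$.

For ordinary $\alpha$ put $E_\alpha=Q(L_\alpha)\cap\tilde U_\alpha$. For exceptional $\alpha$, let $E_\alpha$ be generated by $E^0_\alpha$ and all $c(U_\beta,U_\gamma)$ with $\beta+\gamma=\alpha$.

**Lemma 8.** *$E_\alpha\cap A=1$. If $\alpha$ is exceptional, then $\kappa E_\alpha=x_+(2I^2+I^3)$.*

*Proof.* The ordinary case follows from Propositions 6 and 7. Let $\alpha=2\varepsilon_1$, and put $V^\pm=\prod_{j>1}U_{\varepsilon_1\pm\varepsilon_j}\cong I^{n-1}$. In suitable coordinates, $[a,b]=x_+(2a\cdot b)$ for $a\in V^-$ and $b\in V^+$. The map $c:V^-\times V^+\to\tilde U_\alpha$ is biadditive.

Choose $u\in1+I$ with $J=(u^2-1)I$. Let $t\in T$ have $\varepsilon_1(t)=u$ and $\varepsilon_j(t)=u^{-1}$ for $j>1$, so that $t$ centralizes $V^+$. If $2a\cdot b\in J$, there is $z\in U_\alpha$ such that $at$ and $bz$ commute. This gives $c(a,b)=c(t,z)^{-1}\in E^0_\alpha$.

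The identity $(1+x)^2-1=x(2+x)$ shows that $J=2I^2+I^3$, unless $m=e$ and $k=\mathbb F_2$. Outside this case, $E_\alpha=E^0_\alpha$ and Lemma 5 applies.

In the remaining case, $J=2\pi I^2$ has index 2 in $2I^2=I^3$. Modulo $E^0_\alpha$, the map $c$ factors through $\mathbb F_2^{n-1}\times\mathbb F_2^{n-1}$ and kills orthogonal pairs. For the standard basis $(f_i)$, it kills $(f_i,f_j)$ and $(f_i+f_j,f_i+f_j)$ when $i\ne j$. Hence $|E_\alpha/E^0_\alpha|\le2=[2I^2:J]$, and $\kappa$ is again injective on $E_\alpha$. ∎

Let $M_\alpha=M_{-\alpha}$ be generated by $Q(L_\alpha)$ and $E_{\pm\alpha}$, and put $D_\alpha=M_\alpha\cap\tilde T$. In type $SL_2$ we have
$$[x_+(a),x_-(b)]=\begin{pmatrix}1+ab+a^2b^2&-a^2b\\ab^2&1-ab\end{pmatrix}.$$
Together with Lemmas 5 and 8 and Proposition 7, this identifies $\kappa M_\alpha$:

* If $\alpha$ is ordinary, $M_\alpha=Q(L_\alpha)$ maps isomorphically onto $\mathbf G_\alpha(I^2)$. In type $SL_2$ we then have $E_\alpha=E_\alpha^0$.
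* If $\alpha$ is exceptional, $\kappa M_\alpha$ consists of the matrices in $SL_2(I^2)$ with off-diagonal entries in $2I^2+I^3$.

In both cases it follows that
$$M_\alpha=E_{-\alpha}D_\alpha E_\alpha=E_\alpha D_\alpha E_{-\alpha},\qquad\kappa D_\alpha=\mathbf T_\alpha(I^2).\tag{10}$$
Moreover, $E_\alpha$ contains $c(T,U_\alpha)$ and $c(U_\alpha,U_\alpha)$.

For $\Psi\subset\Phi$, let $E_\Psi$ and $U_\Psi$ be generated by the $E_\gamma$ and the $U_\gamma$, respectively, with $\gamma\in\Psi$. For $\alpha\ne\pm\beta$, let $(\alpha,\beta)=\Phi\cap(\mathbb R_{>0}\alpha+\mathbb R_{>0}\beta)$.

**Lemma 9.** *$c(U_\alpha,U_\beta)\subset E_{(\alpha,\beta)}$ for $\alpha\neq\pm\beta$.*

*Proof.* Induct on the size of $(\alpha,\beta)$. The assertion is symmetric, and we may assume that $U_\alpha$ and $U_\beta$ do not commute. Suppose first:

> $(*)$ Some cocharacter $\lambda$ of $\mathbf S$ has $\langle\beta,\lambda\rangle=0$ and $p\nmid\langle\alpha,\lambda\rangle$.

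Put $s=\lambda(1+\pi^m)$. Let $H$ be generated by $T,U_\alpha,U_\beta$ and $U_{(\alpha,\beta)}$. By induction and (1), $E_{(\alpha,\beta)}$ is normal in $\tilde H$, and $\tilde U_{(\alpha,\beta)}$ is central modulo it.

Let $x\in U_\alpha$ and $y\in U_\beta$, and choose $u$ as in Lemma 4. Since $s$ commutes with $y$, the element $xs$ commutes with $uyu^{-1}=yy'$, where $y'\in U_{(\alpha,\beta)}$. Modulo $E_{(\alpha,\beta)}$ we get
$$1=c(xs,yy')\equiv c(xs,y)=c(x,y).$$

We now determine when $(*)$ holds. In case (S), either $\alpha+\beta$ is long and the lemma holds by definition, or $(*)$ holds after possibly exchanging $\alpha$ and $\beta$.

In case (N), let $d$ be the index of $\mathbb Z\alpha+\mathbb Z\beta$ in $X^*(\mathbf S)\cap(\mathbb Q\alpha+\mathbb Q\beta)$. Then $(*)$ holds if $p\nmid d$. The larger lattice lies in the weight lattice of the rank two system in this plane. This gives the following possibilities.

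* In type $A_2$, $d$ divides 3.
* In type $G_2$, $d=1$ unless both roots are long, when $d=3$.
* In type $B_2$, $d$ is a power of 2. If $p=2$, then $G$ is split and $\alpha,\beta$ generate the root lattice. So $d=1$, since otherwise a long root would be divisible by 2.

There remains the case where $p=3$ and $\alpha,\beta$ are a base of a closed subsystem of type $A_2$. Here $SL_2(O_\alpha)$ acts on the abelian group $V=U_{\alpha+\beta}U_\beta\cong IO_\alpha\oplus IO_\alpha$ by the standard representation. For $g\in L_\alpha$ and $y\in V$, let $\eta(g,y)$ be the class of $c(g,y)$ in the abelian pro-3 group $\tilde V/E_{\alpha+\beta}E_\beta$. It is additive in $y$, vanishes if $g\in T$ or $gy=y$, and satisfies
$$\eta(gg',y)=\eta(g,g'y)+\eta(g',y).$$

For $\sigma=\pm1$ and $a,b\in IO_\alpha$, the matrix $x_-(-a)h(1+\sigma a)^{-1}x_+(a)$ fixes $(\sigma b,b)$. Hence
$$\eta(x_+(a),(0,b))+\sigma\,\eta(x_-(-a),(b,0))=0.$$
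Adding the two equations and dividing by 2 gives $\eta(x_+(a),(0,b))=0$. Thus $c(U_\alpha,U_\beta)\subset E_{\alpha+\beta}E_\beta$. These commutators lie over $U_{\alpha+\beta}$, so by Lemma 8 they belong to $E_{\alpha+\beta}$. ∎

Order a positive system $\Phi^+$ by the ratio of two generic linear forms, the denominator being positive on $\Phi^+$. Then $(\gamma,\delta)$ lies strictly between $\gamma$ and $\delta$. Suppose $\Psi\subset\Phi^+$ contains $(\gamma,\delta)$ for all distinct $\gamma,\delta\in\Psi$. By Lemma 9, each $E_\gamma$ with $\gamma\in\Psi$ normalizes the group generated by the later ones. So in this order
$$E_\Psi=\prod_{\gamma\in\Psi}E_\gamma,\qquad\text{and hence }E_\Psi\cap A=1.\tag{11}$$
Put $E^\pm=E_{\Phi^\pm}$ and $D=\prod_{\alpha\in\Phi}D_\alpha\subset\tilde T$.

**Lemma 10.** *$Q=E^-DE^+$. Consequently $B(\Gamma)=D\cap A$.*

*Proof.* Put $X=E^-DE^+\subset Q$. For simple $\alpha$, (10) gives
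$$X=E_{\Phi^-\setminus\{-\alpha\}}\,DM_\alpha\,E_{\Phi^+\setminus\{\alpha\}}.$$
This expression is unchanged on replacing $\Phi^+$ by $s_\alpha\Phi^+$. So $X$ is independent of the positive system. It is therefore stable under left multiplication by $D$ and by every $E_\alpha$, and is the group they generate.

This group contains all $c(T,U_\alpha)$ and all $c(U_\alpha,U_\beta)$. By (1) it is normal in $\tilde\Gamma$ with abelian quotient, so $X=Q$. The last assertion follows from (11). ∎

**Lemma 11.** *Let $\beta$ be ordinary and $\alpha\ne\pm\beta$. Let $n_\beta$ represent $s_\beta$ in the group generated by $\mathbf U_{\pm\beta}(O)$. Then $n_\beta\cdot\tau\in\tau D_\beta$ for all $\tau\in D_\alpha$. In particular $D_{s_\beta\alpha}\subset D_\alpha D_\beta$.*

*Proof.* Let $u\in\mathbf U_\beta(O)$. Choose $\Phi^+$ with $\alpha$ simple and $\beta$ positive, and put $\Psi=\Phi^+\setminus\{\alpha\}$. By Lemma 9, $E_\Psi$ is normal in the preimage of $L_\alpha U_\Psi$, and $\tilde U_\Psi$ is central modulo it. For $g\in L_\alpha$ we have $ugu^{-1}\in gU_\Psi$. Therefore
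$$u\cdot y\equiv y\pmod{E_\Psi}\tag{12}$$
for all $y\in Q(L_\alpha)$.

If $\alpha$ is exceptional, we also need (12) for $y\in E_\gamma$ with $\gamma=\pm\alpha$. Choose a Siegel parabolic with $\beta$ a root of its Levi factor $\mathbf H\cong GL_n$, and with $\gamma$ in the set $\Sigma$ of roots of its unipotent radical. By Lemma 9 and the definitions, $E_\Sigma$ is generated by $c(\mathbf H(I),U_\Sigma)$. It is therefore stable under $u$. The element $y^{-1}(u\cdot y)\in E_\Sigma$ lies over $U_{(\beta,\gamma)}$, so by (11) it belongs to $E_{(\beta,\gamma)}\subset E_\Psi$.

Thus (12) holds on all of $M_\alpha$. For $\tau\in D_\alpha$, the element $\tau^{-1}(u\cdot\tau)\in E_\Psi$ lies over $U_\beta$, and hence in $E_\beta$. The same argument applies to $-\beta$.

Now $M_\beta=Q(L_\beta)$ is stable under $\mathbf U_{\pm\beta}(O)$. So the coset $\tau M_\beta$ is stable under these groups, and hence under $n_\beta$. Finally, $n_\beta\cdot D_\alpha=D_{s_\beta\alpha}\subset\tilde T$ and $M_\beta\cap\tilde T=D_\beta$. ∎

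*Proof of Proposition 3.* Let $D'$ be generated by the $D_\alpha$ with $\alpha$ simple. In case (N), repeated use of Lemma 11 for simple reflections gives $D'=D$.

In case (S), the short simple reflections show that $D'$ contains all $D_{\varepsilon_i-\varepsilon_j}$ and $D_{2\varepsilon_i}$. Take $\alpha=2\varepsilon_i$ and $\beta=\varepsilon_i+\varepsilon_j$, so that $s_\beta\alpha=-2\varepsilon_j$. For $w\in1+I^2$ choose $\tau\in D_\alpha$ over $\alpha^\vee(w)$. Then $\tau^{-1}(n_\beta\cdot\tau)$ belongs to $D'\cap D_\beta$ and lies over $\beta^\vee(w)^{-1}$. As $D_\beta$ maps isomorphically onto $\beta^\vee(1+I^2)$, we get $D_\beta\subset D'$. So again $D'=D$.

The tori $\mathbf T_\alpha$ for simple $\alpha$ form a direct product. By Lemma 10, $B(\Gamma)$ is therefore generated by the groups $D_\alpha\cap A$ with $\alpha$ simple. At most one simple root is exceptional, so Propositions 6 and 7 finish the proof. ∎

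## 7. Central elements

We now remove the hypothesis on the derived group.

**Lemma 12.** *Let $G$ satisfy (N). Every element $z\in G_{\rm der}(I^2)$ which is central in $G$ is a commutator in $\Gamma$.*

*Proof.* The order of $z$ is a power of $p$. We may assume $z\ne1$, which forces $\operatorname{char}K=0$. Over a splitting extension write $z=\prod\alpha_i^\vee(z_i)$ in terms of the absolute simple coroots.

The set $\{\alpha_i:z_i\ne1\}$ is Galois stable and defines a Levi subgroup. Its derived group $\mathbf H$ is simply connected and contains $z$ in its centre. No fundamental weight of $\mathbf H$ is trivial on $z$. But in every irreducible root system not of type A, some fundamental weight is a root. So $\mathbf H$ is a product of Weil restrictions of groups $SL_n$ and $SU_n$. Each component of $z$ is a scalar $\zeta\equiv1\pmod{I^2}$ which is a primitive $n$-th root of unity.

Fix such a factor, and let $O'$ be the ring containing its matrix entries. In $O'[1/\pi][X]/(X^n-1)$ put $y=(X-1)/\pi^m$. This element is integral, so $R=O'[y]$ is a lattice of rank $n$. Let $g$ be the automorphism $X\mapsto\zeta X$, and let $h$ be multiplication by $X$. Both are congruent to 1 modulo $I$ on $R$, because
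$$X=1+\pi^my,\qquad g(y)-y=(\zeta-1)X/\pi^m\in IR.$$
Moreover $[g,h]=\zeta$ and $\det g=\det h=(-1)^{n-1}$.

For a unitary factor we have $\zeta\bar\zeta=1$. Extend conjugation by $\bar X=X^{-1}$; this preserves $R$. The maps $g,h$ preserve the Hermitian form given by $\pi^{m(n-1)}$ times the constant coefficient of $f\bar f'$. This form is unimodular on $R$. Indeed, $X\in R^\times$, and $\pi^{m(n-1)}$ times the coefficient of $X^{n-1}$ takes the values $0,\dots,0,1$ on $1,y,\dots,y^{n-1}$. Unimodular Hermitian forms of given rank over an unramified quadratic extension are all isometric. So $g,h$ may be taken in the required unitary group.

If $p$ is odd, every $n$ is odd and the determinants are 1. Taking products over the factors proves the lemma.

Let $p=2$. Then $G$ is split, every $n$ is even, and $-1\in1+I^2$. Let $N$ be the order of $z$. Write $z=\lambda(\xi)$, with $\xi$ a primitive $N$-th root of unity and $\lambda$ a cocharacter of the maximal torus of $\mathbf H$. For the purpose at hand we impose the following condition when $p=2$:

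> $(\dagger)$ There is a cocharacter $\mu$ of $\mathbf T$ such that $N\mu-\lambda$ is central.

**For $p=2$ the lemma is asserted, and used, only for elements $z$ satisfying $(\dagger)$.**

Put $t=\mu(-1)\in T$. On a factor $SL_n$ write $\lambda=(a_1,\dots,a_n)$. Then $\sum a_i=0$ and $a_i\equiv a_1\pmod N$. Since $\xi^{a_1}=\zeta$ has order $n$, the integer $na_1/N$ is odd. So $t$ acts on this factor as the matrix $\delta=\operatorname{diag}((-1)^{(a_i-a_1)/N})$, which has determinant $-1$. Hence $g\delta^{-1},h\delta^{-1}\in SL_n(I)$. Taking products over the factors, the elements $(\prod g\delta^{-1})t$ and $(\prod h\delta^{-1})t$ of $\Gamma$ have commutator $z$. ∎

**Proposition 13.** *Let $G$ be reductive over $O$. Suppose that $p$ is odd, or that $G$ is split with no root divisible by 2. Then $B(\Gamma)=1$.*

*Proof.* Choose a central extension $1\to\mathbf Z\to G'\to G\to1$, with $\mathbf Z$ a torus and $G'_{\rm der}$ simply connected, and with $G'$ split if $G$ is. To obtain one, push out the isogeny $G^{\rm sc}\times\operatorname{rad}G\to G$ along an embedding of its kernel in a torus. The character lattice of $G$ is saturated in that of $G'$, so $G'$ satisfies (N). By smoothness, $\Gamma'=G'(I)$ surjects onto $\Gamma$.

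Let $b\in B(\Gamma)$. Lift it to an element $y$ of the group $Q$ attached to $\Gamma'$. Then $z=\kappa y$ lies in $\mathbf Z(O)\cap G'_{\rm der}(I^2)$.

If $p=2$ and $z\neq1$, then $(\dagger)$ holds. Indeed, $z=\lambda(\xi)$ is trivial in $G$, so the image of $\lambda$ in the cocharacter lattice of $G$ is divisible by $N$. Take for $\mu$ a lift of the quotient.

Lemma 12 now gives $z=[g,h]$ with $g,h\in\Gamma'$. Since $B(\Gamma')=1$, we have $y=c(g,h)$. The images of $g$ and $h$ in $\Gamma$ commute, so $b=1$. ∎

This proves Theorem 1(a).

## 8. The metaplectic class

Let $K/\mathbb Q_2$ be finite. We use two published facts about the metaplectic double cover of $Sp_{2n}(K)$.

* Two elements of the cover commute whenever their images commute [MVW, Ch. 2, Lemme II.5].
* Its restriction to a long root $SL_2(K)$ is the cover of [Ku], given in terms of the quadratic Hilbert symbol by the cocycle
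$$(g,g')\mapsto\left(\frac{\mathbf x(gg')}{\mathbf x(g)},\frac{\mathbf x(gg')}{\mathbf x(g')}\right).$$
Here $\mathbf x(g)$ is the lower left entry of $g$ if this is nonzero, and the lower right entry otherwise.

**Proposition 14.** *If $m<e<\infty$, the central element $-1$ of the cover lies in the commutator subgroup of the preimage of $Sp_{2n}(I)$. Hence $B(Sp_{2n}(I))\neq1$.*

*Proof.* For the first assertion we may take $n=1$. If it fails, the preimage has a $\mathbb C^\times$-valued character $\chi$ with $\chi(-1)=-1$. Write $\hat g=(g,1)$.

The maps $\hat x_\pm$ are homomorphisms on $K$. They are the only homomorphic lifts of $x_\pm$, so they are equivariant for the diagonal torus. As $m<e$, taking commutators with $\hat h(1+\pi^m)$ shows that $\chi$ kills $\hat x_\pm(I^3)$.

For $a,b\in I$ with $b\ne0$, and $w=1+ab$, the cocycle gives
$$\hat x_+(a)\hat x_-(b)=(w,-b)\,\hat x_-(b/w)\,\hat h(w)\,\hat x_+(a/w).$$
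Since $a/w\equiv a$ and $b/w\equiv b$ modulo $I^3$, we obtain $\chi(\hat h(w))=(w,-b)$.

Take a nonsquare $w\in1+4O$. For both $b=\pi^m$ and $b=\pi^{m+1}$, the element $a=(w-1)/b$ lies in $I$. Comparing the two formulas gives $(w,\pi)=1$. This is false, because $K(\sqrt w)/K$ is unramified quadratic.

For the second assertion, the first fact above gives a homomorphism from $\tilde\Gamma$ to the metaplectic preimage of $\Gamma$, over $\Gamma$. It maps $Q$ onto the commutator subgroup, and hence $B(\Gamma)$ onto $\{\pm1\}$. ∎

*Proof of Theorem 1(b).* A root divisible by 2 in $X^*(\mathbf T)$ pairs evenly with all coroots. It is therefore a long root in a component of type $C_n$, $n\ge1$. The halves $\varepsilon_i$ of the long roots of this component lie in $X^*(\mathbf T)$ and are dual to the corresponding coroots. So the root datum of $Sp_{2n}$ splits off.

Thus $G=G_0\times\prod_{i=1}^\rho Sp_{2n_i}$, where no root of $G_0$ is divisible by 2. Proposition 13 gives $B(G_0(I))=1$. By Propositions 3 and 14, each symplectic factor contributes $\mathbb Z/2$ if $m<e<\infty$, and nothing otherwise. ∎

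*Proof of Corollary 2.* The metaplectic cover of $Sp_{2n}(O)$ is pulled back from a double cover of some $Sp_{2n}(O/\pi^{N_0})$. By compactness, for large $N$ every commuting pair modulo $\pi^N$ agrees modulo $\pi^{N_0}$ with a commuting pair in $Sp_{2n}(O)$. So commuting pairs lift to commuting pairs in the induced cover of $Sp_{2n}(O/\pi^N)$.

By Proposition 14 with $m=1$, the commutator subgroup of this cover contains $-1$. Its class in $H^2(Sp_{2n}(O/\pi^N),\mathbb Q/\mathbb Z)$ is therefore nonzero and vanishes on every abelian subgroup. ∎
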